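\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbf P}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Equivalence or orthogonality on bounded domains]{Equivalence or orthogonality of Gaussian fields on bounded domains: a classification of Schoenberg's class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single realization of a Gaussian field on a bounded domain distinguishes two covariances with certainty exactly when their Gaussian measures are orthogonal. For Mat\'ern models this question was settled by Zhang, Anderes and Pillai, and Castruccio has extended the answer to spectral densities with a power-law expansion.

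We settle it for Schoenberg's class, which consists of all continuous isotropic covariances that are valid in every dimension and vanish at infinity. No smoothness, tail or sign condition is imposed. For any two members and any dimension we give an explicit formula for a \emph{critical diameter} $\ell_*$. The measures are equivalent on convex domains of smaller diameter and orthogonal on convex domains of larger diameter. Unless the spectrum comes close to exponential decay, $\ell_*$ is $0$ or $\infty$, and the classical sufficient condition of Skorokhod and Yadrenko is also necessary. In general that condition is not necessary, and $\ell_*$ can take any value. The reason is that a frequency cannot be seen on a domain whose diameter is below the half-Laplacian of $-\log f$ at that frequency, where $f$ is the sum of the two spectral densities.

A second theorem treats anisotropic, space-time and multivariate fields. It assumes only that one spectral density is temperate, and nothing about the other field.
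\end{abstract}
\maketitle

\section{Introduction}

Let $Y=\{Y(t):t\in\R^d\}$ be a centered stationary Gaussian field with continuous covariance $K$. Most isotropic models of spatial statistics have the form
\begin{equation}\label{eq:S}
K(t)=\int_{(0,\infty)}e^{-a|t|^2}\,G(da)
\end{equation}
for a finite measure $G\ne0$. We write $\mathcal S$ for this class. By Schoenberg's theorem \cite{Sch}, it consists of all nonzero continuous isotropic covariances that are valid in every dimension and tend to zero at infinity. It contains the Mat\'ern, powered exponential, generalized Cauchy, rational quadratic and squared exponential models, and it is closed under sums and products. In $\R^d$ we have
\begin{equation}\label{eq:f}
K(t)=\int_{\R^d}e^{i\xi\cdot t}f_K(|\xi|)\,d\xi,\qquad
f_K(r)=\int(4\pi a)^{-d/2}e^{-r^2/(4a)}\,G(da).
\end{equation}

\subsection{Fixed-domain asymptotics and equivalence}

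Suppose one realization is observed more and more densely in a bounded open set $D$. Two covariances $K_1,K_2$ induce laws on $D$ that are either equivalent or mutually singular. In the first case no test separates them consistently, and kriging with one is asymptotically optimal under the other. In the second case the data eventually decide between them. This dichotomy determines the microergodic parameters of a model \cite{Stein}.

The standard tool is the condition of Skorokhod and Yadrenko \cite{SY} on the spectral densities,
\begin{equation}\label{eq:SY}
\int_{|\xi|>1}\Bigl(\frac{f_2(\xi)}{f_1(\xi)}-1\Bigr)^2d\xi<\infty .
\end{equation}
It implies equivalence when, for example, $f_1$ is comparable to a power of $1+|\xi|$. In general it is neither necessary nor sufficient, and orthogonality has mostly been proved one family at a time. Two Mat\'ern models with the same smoothness $\nu$, the same $\sigma^2\alpha^{2\nu}$ and different $\alpha$ are equivalent for $d\le3$ \cite{Zhang} and orthogonal for $d>4$ \cite{And}. Pillai \cite{Pil} proved orthogonality for $d=4$, and proposed localized Fourier coefficients as a general approach to such questions.

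\subsection{Our contribution}

We give a criterion that applies to every pair in $\mathcal S$, in every dimension. Theorem~\ref{thm:main} computes from $f_1$ and $f_2$ a number $\ell_*\in[0,\infty]$. On a bounded convex domain the laws are equivalent if $\diam D<\ell_*$, and orthogonal if $\diam D>\ell_*$. There are three regimes.
\begin{enumerate}
\item If $\int^\infty r^{-2}\log(f_1+f_2)\,dr=-\infty$, distinct covariances are always orthogonal.
\item If $f_1(r)\ge\exp(-r/\log^2r)$ for large $r$, then \eqref{eq:SY} is necessary and sufficient, on every domain.
\item In between, parts of the spectrum can be invisible on small domains and visible on large ones, and $\ell_*$ can be any positive number. Two models can also be equivalent on every bounded domain although \eqref{eq:SY} fails and $f_1\le f_2\le2f_1$.
\end{enumerate}
Dependence on the size of the domain was known for covariances with a singularity at a nonzero lag, such as the triangular model \cite{Stein}. The third regime has a different cause, since members of $\mathcal S$ are real analytic away from the origin.

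Theorem~\ref{thm:aniso} drops isotropy and allows vector-valued fields. When one spectral density is temperate, it shows that the localized spectral mismatch of \cite{Pil} detects equivalence as well as orthogonality, against an arbitrary stationary alternative.

\subsection{Idea of the proof}

Put $f=f_1+f_2$ and $h=(f_2-f_1)/f$. The laws are equivalent when multiplication by $h$, compressed to the Fourier transforms of functions supported in $D$, is Hilbert--Schmidt in $L^2(f)$. So we need to know at which frequencies such a transform can concentrate, relative to the weight $f$.

This is a problem in potential theory. Extend $Q=-\log f$ harmonically to both half-planes and add $\ell|\operatorname{Im}z|$. The Laplacian of the result is the measure $2(\ell-\Lambda(x))\,dx$ on the real axis, where $\Lambda$ is the half-Laplacian of $Q$. Where $\Lambda>\ell$, the sub-mean value inequality forces every transform to be negligible. Where $\Lambda<\ell$, we construct a transform that concentrates there.

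Two features of $\mathcal S$ make these bounds meet. First, $\log f$ is convex in $r^2$. This makes $\Lambda$ nearly constant over distances $r^\delta$, and it reduces the problem to one dimension. Second, $f_2-f_1$ is holomorphic and dominated by $f$ near the real axis. Our test functions therefore recover $h$ pointwise, so no cancellation can hide the difference between the models.

\subsection{Related Work}

Operator criteria for equivalence are due to Feldman and H\'ajek, and were developed for stationary models by Ibragimov and Rozanov \cite{IR} and by Skorokhod and Yadrenko \cite{SY}. For power-type densities on the line, \cite[Ch.~III]{IR} gives a criterion in terms of the regularity of $K_2-K_1$. Theorem~\ref{thm:aniso} is in that spirit. As recounted in \cite{Cas}, Krasnitskii proved that \eqref{eq:SY} is necessary in the power-law setting when $f_2-f_1$ has constant sign. Particular families are treated in \cite{BFFP,BF,Chen}, sufficient conditions for multivariate fields are given in \cite{Bac}, and fields defined by elliptic operators on $D$ are classified in \cite{BK}.

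The closest result is that of Castruccio \cite{Cas}. He considers densities comparable to a power of $1+|\xi|$ that have a finite power-law expansion at infinity. He shows that equivalence holds exactly when the coefficients agree up to relative order $d/2$, and he also estimates these coefficients. Our theorems require neither an expansion nor comparability to a power.

Several ingredients are borrowed. Probing by localized Fourier coefficients comes from \cite{Pil}, and the Bessel-sequence argument in Lemma~\ref{lem:tests} appears in \cite{Cas}. Controlling a weight through the Hilbert transform of its derivative belongs to Beurling--Malliavin theory \cite{BM,MNH}. Passing from a subharmonic function to an entire one by solving a $\bar\partial$-equation is H\"ormander's method \cite{Hor}, used for a related purpose in \cite{Coh}. The first regime above is a direct consequence of the Levinson--Beurling theorem.

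\subsection{Organization of the paper}

Section~2 states the results and Section~3 interprets them. Section~4 gives two tests for the Hilbert--Schmidt property. Sections~5--7 study $\Lambda$, the invisible frequencies and the visible ones. Sections~8 and~9 prove the two theorems, and Section~10 contains examples.

We write $\wh\phi(\xi)=\int e^{-i\xi\cdot t}\phi(t)\,dt$ and identify a radial function with its profile. The constants $c,C$ may depend on the two models, on $D$ and on fixed auxiliary parameters, but not on the frequency.

\section{Main Results}

Throughout, $D\subset\R^d$ is nonempty, bounded and open, and $\PP_j^D$ is the law of $\{Y_j(t):t\in D\}$. By mean-square continuity, all statements remain true when only a countable dense subset of $D$ is observed.

Let $K_1\ne K_2$ belong to $\mathcal S$, with spectral densities $f_1,f_2$ in $\R^d$, and set
\[
f=f_1+f_2,\qquad h=\frac{f_2-f_1}{f_1+f_2}.
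\]
Consider the condition
\begin{equation}\label{eq:log}
\int_1^\infty\frac{\log f(r)}{r^2}\,dr>-\infty .
\end{equation}
If it fails, put $\ell_*=0$. If it holds, define
\begin{equation}\label{eq:Lambda}
\Lambda(r)=\frac1\pi\int_0^\infty\frac{\log f(r+u)+\log f(|r-u|)-2\log f(r)}{u^2}\,du
\end{equation}
and, with $\sup\emptyset=0$,
\begin{equation}\label{eq:lstar}
\ell_*=\sup\Bigl\{\ell>0:\ \int_{\{r\ge1:\ \Lambda(r)\le\ell\}}h(r)^2\,r^{d-1}\,dr<\infty\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $K_1\neq K_2$ be any two members of $\mathcal S$.
\begin{enumerate}
\item[(a)] If $\diam D<\ell_*$, then $\PP_1^D\sim\PP_2^D$.
\item[(b)] If $D$ contains a line segment longer than $\ell_*$, then $\PP_1^D\perp\PP_2^D$. In particular this holds if $D$ is convex and $\diam D>\ell_*$.
\end{enumerate}
In every dimension, $\ell_*$ takes every value in $[0,\infty]$.
\end{theorem}

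If $\ell_*\in\{0,\infty\}$, the theorem decides every domain. If $0<\ell_*<\infty$, it does not decide convex domains of diameter exactly $\ell_*$, or nonconvex domains that satisfy neither hypothesis.

\begin{corollary}\label{cor:SY}
Let $K_1,K_2\in\mathcal S$ and suppose that $f_1(r)\ge\exp(-r/\log^2r)$ for large $r$. Then, for every $D$, $\PP_1^D\sim\PP_2^D$ if and only if \eqref{eq:SY} holds.
\end{corollary}

For the second theorem, let $Y_1,Y_2$ be centered, mean-square continuous, stationary Gaussian fields with values in $\R^q$, and put $b=K_2-K_1$. Suppose that $Y_1$ has a positive definite spectral density that is \emph{temperate}: for some $C$ and $N$,
\begin{equation}\label{eq:temp}
f_1(\xi+\eta)\preceq C(1+|\eta|)^Nf_1(\xi),\qquad \xi,\eta\in\R^d .
\end{equation}
With $\|\cdot\|$ the Frobenius norm, define for $\omega\in C_c^\infty(\R^d)$
\[
I(\omega)=\int\bigl\|f_1(\xi)^{-1/2}\,\wh{\omega b}(\xi)\,f_1(\xi)^{-1/2}\bigr\|^2d\xi .
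\]
Let $\Gamma$ be the closed set of lags $t$ such that $I(\omega)=\infty$ whenever $\omega(t)\ne0$.

\begin{theorem}\label{thm:aniso}
Assume \eqref{eq:temp}, and let $Y_2$ be arbitrary.
\begin{enumerate}
\item[(a)] If $\Gamma$ meets $D-D$, then $\PP_1^D\perp\PP_2^D$.
\item[(b)] If $\Gamma$ does not meet the closure of $D-D$, then $\PP_1^D\sim\PP_2^D$.
\item[(c)] Suppose that $Y_2$ has a spectral density, that $b$ is $C^\infty$ away from $0$, and that all derivatives of $b$ of sufficiently high order are integrable on $\{|t|>1\}$. Then, for every $D$,
\[
\PP_1^D\sim\PP_2^D\iff\int_{|\xi|>1}\bigl\|f_1^{-1/2}(f_2-f_1)f_1^{-1/2}\bigr\|^2d\xi<\infty .
\]
\end{enumerate}
\end{theorem}

For convex $D$, parts (a) and (b) decide all dilates of $D$ with at most one exception.

\section{The critical diameter, Pillai's method, and our approach}

This section is motivation and is not used in the proofs. Pillai \cite{Pil} fixes a window $\chi$ and compares the variances $v_j(k)$ of $\int\chi(t)e^{-ik\cdot t}Y(t)\,dt$ through $\delta_k=v_2(k)/v_1(k)-1$. Put
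\begin{equation}\label{eq:omega}
\omega_\chi(t)=\int\chi(t+t')\chi(t')\,dt'.
\end{equation}
Then $v_2-v_1=\wh{\omega_\chi b}$. Under \eqref{eq:temp} we have $v_1\asymp f_1$, and so $I(\omega_\chi)\asymp\int\delta_k^2\,dk$. Theorem~\ref{thm:aniso} thus says that, for temperate models, the divergence found in \cite{Pil} is essentially the only source of orthogonality.

Without \eqref{eq:temp}, a fixed window may not suffice, because power leaks into frequency $k$ from frequencies where $f$ is far larger. The window must then depend on $k$, and suppressing the leakage uses up part of the domain. The function $\Lambda(|k|)$ measures the length that is used up. Heuristically, an interval of length $\ell$ carries $(\ell-\Lambda(r))/2\pi$ independent coefficients per unit frequency near $r$, and none where this is negative. For a Mat\'ern density $(\alpha^2+r^2)^{-p}$, formula \eqref{eq:Lambda} gives $-2p\alpha/(\alpha^2+r^2)$, so nothing is lost. Large positive values occur where a long steep decline of $\log f$ ends in a plateau.

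\section{Two Hilbert--Schmidt tests}

For $\phi,\psi\in C_c^\infty(D;\C^q)$ let
\[
\langle\phi,\psi\rangle_j=\iint\phi(t)^*K_j(t-t')\psi(t')\,dt\,dt',
\qquad \beta=\langle\cdot,\cdot\rangle_2-\langle\cdot,\cdot\rangle_1 .
\]
If $Y_j$ has a spectral density, then $\langle\phi,\psi\rangle_j=\int\wh\phi^{\,*}f_j\wh\psi$.

We use the Feldman--H\'ajek theorem in the following form \cite[Ch.~III]{IR}. The laws $\PP_1^D,\PP_2^D$ are equivalent if the two norms are equivalent and $\beta$ is a Hilbert--Schmidt form for $\langle\cdot,\cdot\rangle_1$. Otherwise they are orthogonal. When the norms are equivalent, the Hilbert--Schmidt property may equally be checked for $\langle\cdot,\cdot\rangle_1+\langle\cdot,\cdot\rangle_2$.

For Theorem~\ref{thm:main} we use the sum, and identify $\phi$ with $u=f^{1/2}\wh\phi$. For Theorem~\ref{thm:aniso} we use the first inner product, and identify $\phi$ with $u=f_1^{1/2}\wh\phi$. In both cases the test functions become a subspace $\mathcal E_D$ of $L^2(\R^d;\C^q)$.

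\begin{lemma}\label{lem:tests}
\begin{enumerate}
\item[(a)] Suppose that $|u(\xi)|^2\le w(\xi)\|u\|_2^2$ for all $u\in\mathcal E_D$ and $\xi\ne0$, and that $\beta(u,u')=\int u^*Hu'$. Then $\|\beta\|_{\HS}^2\le q\int\|H\|^2w$.
\item[(b)] Let $\mathcal K\subset\R^d$ have at most one point in each unit lattice cube. Suppose that $u_k,u_k'\in\mathcal E_D$, $k\in\mathcal K$, are bounded in modulus by $C\sigma(\xi)(1+|\xi-k|)^{-d-1}$, where the integrals of $\sigma^2$ over unit cubes are bounded. If $\beta$ is Hilbert--Schmidt, then $\sum_k|\beta(u_k,u_k')|^2<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For orthonormal $e_i\in\mathcal E_D$, the hypothesis applied to each coordinate gives $\sum_i|e_i(\xi)|^2\le qw(\xi)$. By Bessel's inequality,
\[
\sum_{i,j}|\beta(e_i,e_j)|^2\le\sum_j\|He_j\|_2^2\le q\int\|H\|^2w .
\]

(b) For $v\in L^2$, Cauchy--Schwarz gives $|\langle u_k,v\rangle|^2\le C\int|v|^2(1+|\xi-k|)^{-d-1}d\xi$. Hence $\sum_k|\langle u_k,v\rangle|^2\le C\|v\|_2^2$. Also $\|u_k'\|_2\le C$. Let the self-adjoint operator $T$ represent $\beta$ on the closure of $\mathcal E_D$, and let $(e_i)$ be an orthonormal basis there. Then
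\[
\sum_k|\beta(u_k,u'_k)|^2\le C\sum_k\|Tu_k\|_2^2=C\sum_{i,k}|\langle u_k,Te_i\rangle|^2\le C\|T\|_{\HS}^2 .\qedhere
\]
\end{proof}

\section{The function $\Lambda$}

In Sections~5--7 we assume that $K_1,K_2\in\mathcal S$ and that \eqref{eq:log} holds. By \eqref{eq:f}, $f$ is positive and decreasing, and $\log f$ is a convex function of $r^2$. Each $f_j$ extends holomorphically to $\{x+iv\in\C^d:|v|<|x|\}$, where
\begin{equation}\label{eq:holo}
|f_1(x+iv)|+|f_2(x+iv)|\le f\bigl(\sqrt{|x|^2-|v|^2}\bigr).
\end{equation}

Since $f$ may be unbounded at the origin, we regularize it there. Put $Q(r)=-\log f(r)$ for $r\ge1$. On $[0,1]$, continue $Q$ by its tangent line in the variable $r^2$, and then extend it to an even function on $\R$. After multiplying both covariances by a constant, we may assume $Q(0)=0$. Then $Q\ge0$ is concave and increasing in $r^2$, and $e^{-Q}\le f$. The function
\[
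\sigma(\xi)^2:=f(\xi)e^{Q(|\xi|)}
\]
equals $1$ outside the unit ball and is integrable inside it.

From now on $\Lambda$ denotes
\[
\Lambda(r)=\frac1\pi\int_0^\infty\frac{2Q(r)-Q(r+u)-Q(r-u)}{u^2}\,du .
\]
This differs from \eqref{eq:Lambda} by $O(r^{-2})$. A change that is $o(1)$ at infinity does not affect $\ell_*$.

For $r>0$ write $Q'(r)=2r\,s(r)$. The function $s$ is positive and nonincreasing, and
\begin{equation}\label{eq:m}
Q''=2s-m,\qquad m(r):=-2r\,s'(r)\ge0 .
\end{equation}

\begin{lemma}\label{lem:Lambda}
The functions $Q''$ and $m$ are bounded. As $r\to\infty$:
\begin{enumerate}
\item[(a)] $Q(r)/r\to0$, $\ r\,s(r)\le Q(r)/r$, and $\int_{r/4}^{2r}m\le CQ(r)/r$.
\item[(b)] We have
\[
\Lambda(r)=\frac1\pi\int_{-r/2}^{r/2}\log\frac r{|y|}\;m(r+y)\,dy+o(1),
\]
and the same holds with $1+|y|$ in place of $|y|$. In particular $\Lambda(r)\ge-o(1)$.
\item[(c)] For fixed $\delta\in(0,\frac12]$,
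\[
\frac1\pi\int_{-r/2}^{r/2}\log\frac r{r^\delta+|y|}\;m(r+y)\,dy\ge(1-\delta)\Lambda(r)-o(1).
\]
Moreover $\Lambda(r')\ge(1-\delta)\Lambda(r)-o(1)$ uniformly for $|r'-r|\le r^\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By monotonicity and \eqref{eq:log}, $Q(r)/r\le\int_r^\infty Q(t)t^{-2}dt\to0$. Concavity in $r^2$ gives $r^2s(r)\le Q(r)$. Also $\int_{r/4}^{2r}m\le4r\,s(r/4)$. This proves (a), and shows that $Q'\to0$.

By \eqref{eq:holo}, $|f(z)|\le f(r-2)\le Cf(r)$ for complex $z$ with $|z-r|\le1$ and large $r$. Cauchy's estimate gives $|f''|\le Cf$. Hence $Q''$ and $m$ are bounded.

In the integral defining $\Lambda(r)$, the range $u\ge r/2$ contributes at most $C\int_{r/2}^\infty Q(3u)u^{-2}du=o(1)$ in absolute value. For $u\le r/2$ the numerator equals $-\int(u-|y|)_+Q''(r+y)\,dy$, and
\[
\int_0^{r/2}\frac{(u-|y|)_+}{u^2}\,du=\log\frac r{|y|}+O(1),\qquad|y|\le r/2 .
\]
By (a), the $O(1)$ term and the term $2s$ in \eqref{eq:m} contribute $o(1)$. This proves the formula in (b). Since $m$ is bounded and has mass $o(1)$ on $[r/2,3r/2]$, the integral of $\log(1+1/|y|)\,m(r+y)$ is $o(1)$. So $|y|$ may be replaced by $1+|y|$.

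Considering $|y|\le r^\delta$ and $|y|>r^\delta$ separately gives
\[
\log\frac r{r^\delta+|y|}\ge(1-\delta)\log\frac r{1+|y|}-C,\qquad|y|\le r/2 .
\]
This proves the first part of (c). For the second, apply (b) at $r'$. By (a), moving the range of integration to $[r/2,3r/2]$ and replacing $r'$ by $r$ in the numerator costs $o(1)$. Now use $|r+y-r'|\le r^\delta+|y|$.
\end{proof}

\section{Invisible frequencies}

Let $p_v(x)=v/(\pi(x^2+v^2))$ be the Poisson kernel.

\begin{proposition}\label{prop:invisible}
Let $\ell>\ell_0:=\diam D$. There are $C,c,\delta>0$ such that, for all $u\in\mathcal E_D$ and $\xi\ne0$,
\[
|u(\xi)|^2\le C\sigma(\xi)^2\,\|u\|_2^2\times
\begin{cases}1,&\Lambda(|\xi|)\le\ell,\\ \exp(-c|\xi|^\delta),&\Lambda(|\xi|)>\ell .\end{cases}
\]
\end{proposition}

\begin{proof}
We begin in one dimension. Let $\kappa(r)$ be the supremum of $|G(r)|^2$ over Fourier transforms $G$ of test functions supported in an interval of length $\ell_0$, subject to $\int|G|^2e^{-Q}=1$. We may center the interval at $0$. Then $e^{\pm i\ell_0z/2}G(z)$ is bounded in the corresponding half-plane, so for $z=x+iv$,
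\[
\log|G(z)|^2\le\ell_0|v|+(p_{|v|}*\log|G|^2)(x).
\]
Write $\log|G|^2=Q+\log(|G|^2e^{-Q})$ and apply Jensen's inequality to the second term. This gives
\begin{equation}\label{eq:W}
\log|G(z)|^2\le W(z)-\log(\pi|v|),\qquad W(z):=\ell_0|v|+(p_{|v|}*Q)(x).
\end{equation}

The function $W$ is continuous, equals $Q$ on $\R$, and is harmonic off $\R$. Its derivative in $v$ at $v=0+$ is $\ell_0-\Lambda(x)$. Hence $\Delta W$ is the measure $2(\ell_0-\Lambda(x))\,dx$ on $\R$. Average \eqref{eq:W} over the circle of radius $\rho\ge1$ about $r$. The sub-mean value inequality on the left and Green's formula on the right give
\begin{equation}\label{eq:green}
\log\kappa(r)-Q(r)\le C+\frac1\pi\int_{r-\rho}^{r+\rho}\bigl(\ell_0-\Lambda(x)\bigr)\log\frac\rho{|x-r|}\,dx .
\end{equation}

By Lemma~\ref{lem:Lambda}, $\Lambda$ is bounded below. Taking $\rho=1$ gives $\kappa e^{-Q}\le C$ everywhere. Next fix $\delta\le\frac12$ with $(1-\delta)\ell>\ell_0$, and take $\rho=r^\delta$. If $r$ is large and $\Lambda(r)>\ell$, Lemma~\ref{lem:Lambda}(c) gives $\ell_0-\Lambda\le-c$ on the range of integration. Hence $\kappa(r)e^{-Q(r)}\le C\exp(-cr^\delta)$.

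In $\R^d$, choose coordinates in which $\xi=(r,0,\dots,0)$. The set $D$ lies in a cube of side $\ell_0$ with edges parallel to these axes. Since $Q$ is concave in $r^2$ and $Q(0)=0$,
\[
f(\eta)\ge e^{-Q(|\eta|)}\ge\prod_{i=1}^de^{-Q(\eta_i)} .
\]
Applying the definition of $\kappa$ in each variable in turn yields
\[
|\wh\phi(\xi)|^2\le\kappa(r)\kappa(0)^{d-1}\int f|\wh\phi|^2 .
\]
Multiply by $f(\xi)=\sigma(\xi)^2e^{-Q(r)}$ to finish the proof.
\end{proof}

\section{Visible frequencies}

Fix $\ell>0$ and $\delta\in(0,\frac12]$, and put $\delta'=(\ell+2)\delta$. We first construct a filter that removes the leakage into frequency $r$. The essential points are that its support has length at most $\ell+\delta$, and that it grows slowly in the imaginary direction near that frequency.

\begin{lemma}\label{lem:filter}
For all sufficiently large $r$ with $\Lambda(r)\le\ell$, there is a distribution supported in $[-\frac{\ell+\delta}2,\frac{\ell+\delta}2]$ whose Fourier transform $F$ satisfies $F(0)=1$ and
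\begin{align}
|F(x)|^2&\le C(1+|x|)^6\,e^{Q(r+x)-Q(r)},&&x\in\R,\label{eq:F1}\\
|F(x+iv)|^2&\le Cr^3\,e^{Q(r+x)-Q(r)+\delta'|v|},&&|x+iv|\le r^\delta.\label{eq:F2}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: a minorant of $Q$.} Let $U_y$ be the uniform probability measure on the segment from $0$ to $y$, and put
\[
m^*=\int_{-r/2}^{r/2}U_y\;m(r+y)\,dy .
\]
Define $\gamma$ by $\gamma(0)=Q(r)$, $\gamma'(0)=Q'(r)$ and $\gamma''=-m^*$. We have $Q''\ge-m$, and $m^*$ is obtained by moving the mass of $m(r+\cdot)$ towards $0$. Taylor's formula therefore gives $\gamma(x)\le Q(r+x)$ for $|x|\le r/2$.

Fix a smooth $\zeta_0:\R\to[0,1]$ that equals $1$ on $[-\frac14,\frac14]$ and is supported in $[-\frac12,\frac12]$. Put $\psi(x)=\zeta_0(x/r)\gamma(x)$. Since $Q\ge0$,
\begin{equation}\label{eq:psi}
\psi(0)=Q(r),\qquad\psi(x)\le Q(r+x)\quad(x\in\R).
\end{equation}
By Lemma~\ref{lem:Lambda}(a), $m^*$ has mass $o(1)$, and its density on $\{|x|\ge r/4\}$ is $o(1/r)$. Also $\gamma'=o(1)$ and $\gamma=o(r)$ on $[-r/2,r/2]$. Consequently $\psi'=o(1)$ and
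\[
-\psi''=m^*+e,
\]
where $e$ is supported in $[-r/2,r/2]$ and $\|e\|_\infty=o(1/r)$.

\emph{Step 2: its logarithmic potential.} For $z\in\C$ let
\[
J(z)=\frac1\pi\int-\psi''(t)\log\frac r{|z-t|}\,dt .
\]
Suppose $|z|\ge r$. Since $\int\psi''=0$, we may replace $r$ by $|z|$ inside the logarithm, and so $J(z)=o(1)$. Suppose $|z|\le r$. Then $e$ contributes $o(1)$, and
\[
\log\frac r{|z|+|y|}\le\int\log\frac r{|z-t|}\,U_y(dt)\le\log\frac r{|y|}+C .
\]
Lemma~\ref{lem:Lambda} now gives, uniformly in $z$,
\begin{equation}\label{eq:J}
\begin{gathered}
-o(1)\le J(z)\le\Lambda(r)+o(1)\quad(z\in\C),\\
J(z)\ge(1-\delta)\Lambda(r)-o(1)\quad(|z|\le r^\delta).
\end{gathered}
\end{equation}

\emph{Step 3: a subharmonic weight.} Put $\tau=\Lambda(r)+\delta$, which lies in $(0,\ell+\delta]$ for large $r$, and define
\[
V(x+iv)=(p_{|v|}*\psi)(x)-Q(r)+\tau|v| .
\]
For $v>0$ we have $\partial_v(p_v*\psi)(x)=-J(x+iv)$. Thus $\partial_vV=\tau-J$, which by \eqref{eq:J} lies in $[0,\ell+2\delta]$. Since $V$ is even in $v$ and harmonic off $\R$, it is subharmonic on $\C$. It is Lipschitz with a constant independent of $r$, and $V(0)=0$. On $\R$ we have $V(x)\le Q(r+x)-Q(r)$ by \eqref{eq:psi}. For $|x+iv|\le r^\delta$, \eqref{eq:J} gives $\partial_vV\le\delta\Lambda(r)+\delta+o(1)\le\delta'$, so
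\[
V(x+iv)\le Q(r+x)-Q(r)+\delta'|v| .
\]

\emph{Step 4: an entire function.} H\"ormander's theorem \cite[Theorem 4.4.2]{Hor} states that, for subharmonic $V$, the equation $\bar\partial w=G$ has a solution with
\[
\int_\C|w|^2e^{-V}(1+|z|^2)^{-2}\le\int_\C|G|^2e^{-V}.
\]
Take a fixed $\zeta_1\in C_c^\infty(\C)$ equal to $1$ near $0$, and let $G=z^{-1}\bar\partial\zeta_1$. Then $F=\zeta_1-zw$ is entire, $F(0)=1$, and $\int|F|^2e^{-V}(1+|z|^2)^{-3}\le C$. The mean value inequality on unit discs and the Lipschitz bound give
\[
|F(z)|^2\le C(1+|z|)^6e^{V(z)} .
\]
This implies \eqref{eq:F1} and \eqref{eq:F2}. Finally $V(x+iv)\le\sup\psi+\tau|v|$. By the Paley--Wiener--Schwartz theorem, $F$ is the transform of a distribution supported in $[-\tau/2,\tau/2]$.
\end{proof}

We now combine the filter with two fixed windows. Let $\chi_1,\chi_2\in C_c^\infty(\R^d)$ be real and even, with supports in the balls about $0$ of radii $\delta'$ and $8\delta'$. Require $\int\chi_1=1$ and $\chi_2=(2\pi)^{-d}$ on $\{|t|\le7\delta'\}$. Then
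\begin{equation}\label{eq:plateau}
\int e^{it\cdot\eta}\,\wh\chi_1(\eta)\wh\chi_2(\eta)\,d\eta=(2\pi)^d(\chi_1*\chi_2)(t)=1\qquad(|t|\le6\delta').
\end{equation}
For $k=r\theta$, with $|\theta|=1$ and $r,F$ as in Lemma~\ref{lem:filter}, define $\phi_{k,1},\phi_{k,2}$ by
\[
\wh\phi_{k,i}(\xi)=f(r)^{-1/2}\,F(\theta\cdot\xi-r)\,\wh\chi_i(\xi-k),\qquad u_{k,i}=f^{1/2}\wh\phi_{k,i}.
\]
These are test functions supported within distance $8\delta'$ of the segment $\{t\theta:|t|\le(\ell+\delta)/2\}$.

\begin{proposition}\label{prop:visible}
For every $A>0$, uniformly in such $k$,
\begin{gather}
|u_{k,i}(\xi)|\le C_A\,\sigma(\xi)(1+|\xi-k|)^{-A},\label{eq:loc}\\
\beta(u_{k,1},u_{k,2})=h(r)+O(r^{-A}).\label{eq:read}
\end{gather}
\end{proposition}

\begin{proof}
Since $Q(\theta\cdot\xi)\le Q(|\xi|)$, the bound \eqref{eq:F1} gives
\begin{equation}\label{eq:real}
f(\xi)f(r)^{-1}|F(\theta\cdot\xi-r)|^2\le C\sigma(\xi)^2(1+|\xi-k|)^6 .
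\end{equation}
This proves \eqref{eq:loc}.

For \eqref{eq:read}, write $\beta(u_{k,1},u_{k,2})=\int B\,\wh\chi_1\wh\chi_2$, where
\[
B(z)=f(r)^{-1}(f_2-f_1)(k+z)\,F(\theta\cdot z)\,\overline{F(\theta\cdot\bar z)} .
\]
Note that $B(0)=h(r)$. Put $\rho=r^\delta$. The function $B$ is holomorphic near the ball $\{z=x+iv\in\C^d:|z|\le\rho\}$. On that ball $|v|^2\le r$, so $\sqrt{|k+x|^2-|v|^2}\ge r+\theta\cdot x-2$. By \eqref{eq:holo} and the boundedness of $Q'$, we get $|(f_2-f_1)(k+z)|\le Ce^{-Q(r+\theta\cdot x)}$. Together with \eqref{eq:F2}, this yields
\[
|B(z)|\le Cr^3e^{\delta'|\operatorname{Im}z|},\qquad|z|\le\rho .
\]

Let $M=\lfloor\sqrt\rho\rfloor$, and let $\partial$ denote the derivative in any real unit direction. Cauchy's estimate on discs of radius $j/\delta'$ gives
\[
|\partial^jB(\eta)|\le Cr^3(e\delta')^j\qquad(\eta\in\R^d,\ |\eta|\le\rho/2,\ 0\le j\le M).
\]
Let $\zeta$ be the indicator of $\{|\eta|\le\rho/4\}$ convolved with $M$ mollifiers of radius $\rho/(8M)$. Then $\zeta=1$ on $\{|\eta|\le\rho/8\}$, $\zeta$ vanishes for $|\eta|\ge\rho/2$, and $|\partial^j\zeta|\le(CM/\rho)^j$ for $j\le M$. By Leibniz's rule, $|\partial^M(\zeta B)|\le Cr^3(3\delta')^M$ for large $r$. Hence
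\[
|\wh{\zeta B}(t)|\le Cr^{3+d}\,(3\delta'/|t|)^M .
\]
Fourier inversion and \eqref{eq:plateau} now give
\[
\Bigl|\int\zeta B\,\wh\chi_1\wh\chi_2-B(0)\Bigr|\le C\int_{|t|>6\delta'}|\wh{\zeta B}(t)|\,dt\le Cr^{3+d}\,2^{-M}.
\]
By \eqref{eq:real} and the rapid decay of $\wh\chi_i$, the remaining integral $\int(1-\zeta)B\,\wh\chi_1\wh\chi_2$ is smaller than any negative power of $\rho$. This proves \eqref{eq:read}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $\mathcal E_D$ we have $\beta(u,u')=\int\bar u\,h\,u'$.

\emph{Suppose that \eqref{eq:log} fails.} We use Beurling's form of Levinson's theorem \cite[Ch.~VII.A]{Koo}. It states that a finite complex measure $\mu$ on $\R$ is zero if $\wh\mu$ vanishes on an interval and
\[
\int_1^\infty r^{-2}\log|\mu|([r,\infty))\,dr=-\infty .
\]
Let $v\in L^2$ be orthogonal to $\mathcal E_D$. The inverse Fourier transform of the integrable function $f^{1/2}v$ then vanishes on $D$. Take a nonzero $\chi\in C_c^\infty$ with small support, and put $\mu=\wh\chi f^{1/2}v\,d\xi$. The inverse transform of $\mu$ vanishes on a ball, and
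\[
|\mu|(\{|\xi|\ge r\})\le\|\wh\chi\|_2\|v\|_2\,f(r)^{1/2}.
\]
The restriction of this transform to a line through the center of the ball is the transform of a measure on $\R$ with the same tail bound. It therefore vanishes on every such line. Thus $\mu=0$ and $v=0$.

So $\mathcal E_D$ is dense in $L^2$, and $\beta$ is represented by multiplication by $h\not\equiv0$. This operator is not compact. Hence $\PP_1^D\perp\PP_2^D$, as the theorem asserts when $\ell_*=0$.

From now on assume \eqref{eq:log}.

\emph{Part (a).} Choose $\ell$ with $\diam D<\ell<\ell_*$. Lemma~\ref{lem:tests}(a), Proposition~\ref{prop:invisible} and $|h|\le1$ give
\[
\|\beta\|_{\HS}^2\le C+C\int_{\{r\ge1:\ \Lambda(r)\le\ell\}}h^2r^{d-1}dr+C\int_1^\infty e^{-cr^\delta}r^{d-1}dr<\infty .
\]
Let $T$ be the compact operator representing $\beta$ on the closure of $\mathcal E_D$. Since $|h|<1$ almost everywhere, every eigenvalue of $T$ has modulus less than $1$, and so $\|T\|<1$. The two inner products are represented by $\frac12(I\mp T)$, so their norms are equivalent. Hence $\PP_1^D\sim\PP_2^D$.

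\emph{Part (b).} Choose $\ell>\ell_*$ such that $D$ contains a closed segment longer than $\ell$. By stationarity we may center the segment at $0$. Since $D$ is open, there are $\delta>0$ and an open set $\Theta$ of unit vectors such that, for $\theta\in\Theta$, the functions $\phi_{r\theta,i}$ of Section~7 are supported in $D$. For large $r_0$ let
\[
E=\{r\theta:\ r\ge r_0,\ \Lambda(r)\le\ell,\ \theta\in\Theta\}.
\]
By \eqref{eq:lstar}, $\int_Eh^2\,d\xi=\infty$. In each unit lattice cube that meets $E$, choose $k\in E$ at which $h^2$ is at least half its supremum over that part of $E$. Then $\sum_kh(k)^2=\infty$, and \eqref{eq:read} gives
\[
\sum_k|\beta(u_{k,1},u_{k,2})|^2=\infty .
\]
By \eqref{eq:loc} and Lemma~\ref{lem:tests}(b), $\beta$ is not Hilbert--Schmidt. Hence $\PP_1^D\perp\PP_2^D$.

Finally, the value $\ell_*=0$ occurs for $K_2=2K_1$, since $h$ is then a nonzero constant and $\beta$ is not compact on any domain. Proposition~\ref{prop:example} below provides all other values.
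\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SY}]
The hypothesis implies \eqref{eq:log} and $Q(r)\le C+r/\log^2r$. By Lemma~\ref{lem:Lambda}(a),(b),
\[
|\Lambda(r)|\le Cr^{-1}Q(r)\log r+o(1)\to0 .
\]
So $\ell_*=\infty$ if $\int_1^\infty h^2r^{d-1}dr<\infty$, and $\ell_*=0$ otherwise.

It remains to compare this integral with \eqref{eq:SY}. We always have $|h|\le|f_2/f_1-1|$. Conversely, \eqref{eq:holo} and Cauchy's estimate show that $h'$ is bounded on $[1,\infty)$. If the integral is finite, then $h\to0$, and $f_2/f_1-1=2h/(1-h)$ satisfies \eqref{eq:SY}.
\end{proof}

\section{Proof of Theorem~\ref{thm:aniso}}

\begin{proof}
Condition \eqref{eq:temp} gives
\begin{equation}\label{eq:temp2}
\|f_1(\xi)^{1/2}f_1(\xi')^{-1/2}\|\le C(1+|\xi-\xi'|)^{N/2}.
\end{equation}
Multiplication by a test function acts on Fourier transforms as convolution with a Schwartz function. By \eqref{eq:temp2} and Young's inequality, $I(\omega)<\infty$ therefore implies $I(\omega'\omega)<\infty$ for all $\omega'\in C_c^\infty$. A partition of unity then shows that
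\begin{equation}\label{eq:module}
I(\omega)<\infty\quad\text{whenever}\quad\operatorname{supp}\omega\cap\Gamma=\emptyset .
\end{equation}

(a) Let $x,x'\in D$ with $x-x'\in\Gamma$. Choose $\chi\ge0$ in $C_c^\infty(D)$ that is positive at $x$ and $x'$. The function \eqref{eq:omega} satisfies $\omega_\chi(x-x')>0$, so $I(\omega_\chi)=\infty$. With $e_1,\dots,e_q$ the standard basis of $\C^q$, put
\[
\phi_{k,i}(t)=\chi(t)e^{ik\cdot t}f_1(k)^{-1/2}e_i .
\]
By \eqref{eq:temp2}, the functions $f_1^{1/2}\wh\phi_{k,i}$ satisfy the bound in Lemma~\ref{lem:tests}(b) with $\sigma=1$. Moreover, $\beta(\phi_{k,i},\phi_{k,j})$ is the $(i,j)$ entry of $f_1(k)^{-1/2}\wh{\omega_\chi b}(k)f_1(k)^{-1/2}$. Some entry is not square integrable in $k$. In each unit cube, choose a point where its squared modulus is at least half its supremum. Lemma~\ref{lem:tests}(b) shows that $\beta$ is not Hilbert--Schmidt.

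(b) Let $D'$ be the $\varepsilon$-neighborhood of $D$, with $\varepsilon$ so small that $\Gamma$ misses the closure of $D'-D'$. By \eqref{eq:module} there is $\omega$ equal to $1$ on $D'-D'$ with $I(\omega)<\infty$. On $\mathcal E_{D'}$ we then have
\[
\beta(u,u')=\int u^*Hu',\qquad H=(2\pi)^{-d}f_1^{-1/2}\,\wh{\omega b}\,f_1^{-1/2}.
\]
Fix $\zeta\in C_c^\infty$ equal to $1$ on $D'$. Every $\phi$ supported in $D'$ satisfies $\wh\phi=(2\pi)^{-d}\wh\zeta*\wh\phi$. By \eqref{eq:temp2} and Cauchy--Schwarz, $|u(\xi)|\le C\|u\|_2$ on $\mathcal E_{D'}$. Lemma~\ref{lem:tests}(a) shows that $\beta$ is represented on $\overline{\mathcal E_{D'}}$ by a Hilbert--Schmidt operator $T$.

The second inner product is represented by $I+T\ge0$, which has a finite-dimensional kernel. Suppose that its quadratic form is not bounded below on $\overline{\mathcal E_D}$ by a positive multiple of $\|u\|_2^2$. By compactness it vanishes at some nonzero $u\in\overline{\mathcal E_D}$. By stationarity it also vanishes at $e^{-it\cdot\xi}u\in\overline{\mathcal E_{D'}}$ for all $|t|<\varepsilon$. These functions lie in the kernel and span an infinite-dimensional space, a contradiction. So the two norms are equivalent on $D$, and $\PP_1^D\sim\PP_2^D$.

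(c) By \eqref{eq:temp}, $\|f_1^{-1}\|$ grows at most polynomially. Since $b$ is smooth away from $0$, it follows that $\Gamma\subset\{0\}$. Take $\omega\in C_c^\infty$ equal to $1$ near $0$. By (a), (b) and \eqref{eq:module}, the laws are equivalent exactly when $I(\omega)<\infty$. For all large $j$, the function $\Delta^j((1-\omega)b)$ is integrable. Hence $\wh{\omega b}-(2\pi)^d(f_2-f_1)$ decays faster than any power on $\{|\xi|>1\}$, which proves (c).
\end{proof}

\section{Examples}

\subsection{Mat\'ern models and their mixtures}

For two Mat\'ern models with equal $\nu$ and $\sigma^2\alpha^{2\nu}$ but different $\alpha$, we have $|h|\asymp r^{-2}$. Corollary~\ref{cor:SY} gives equivalence exactly when $d\le3$, which recovers \cite{Zhang,And,Pil}.

Now let
\[
f_j(r)=\int(\alpha^2+r^2)^{-\nu-d/2}\,\pi_j(d\nu),
\]
where $\pi_1,\pi_2$ are nonzero finite measures with compact support in $(0,\infty)$. Finite mixtures are studied in \cite{Chen,Cas}, but in general these densities have no power-law expansion. Let $\nu_0$ be the smallest point of the support of $\pi_1+\pi_2$. We claim that the laws are orthogonal unless $\pi_1=\pi_2$ on $[\nu_0,\nu_0+d/4)$, and equivalent if $\pi_1=\pi_2$ on $[\nu_0,\nu_0+d/4+\varepsilon)$ for some $\varepsilon>0$.

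To see this, put $x=\log(\alpha^2+r^2)$ and $L(x)=\int e^{-\nu x}(\pi_2-\pi_1)(d\nu)$. For large $r$ we have $r^{d-1}dr\asymp e^{dx/2}dx$ and, for each $\varepsilon'>0$,
\[
c\,e^{\nu_0x}|L(x)|\le|h|\le C_{\varepsilon'}e^{(\nu_0+\varepsilon')x}|L(x)| .
\]
The upper bound gives the second claim. By the lower bound, equivalence forces $e^{(\nu_0+d/4)x}L\in L^2(0,\infty)$. Then
\[
\int_0^\infty e^{zx}L(x)\,dx=\int\frac{(\pi_2-\pi_1)(d\nu)}{\nu-z}
\]
extends holomorphically to $\operatorname{Re}z<\nu_0+d/4$. The first claim follows by Stieltjes inversion.

\subsection{A space-time model}

On $\R^n\times\R$ let $f_\alpha=P_\alpha^{-p}$, where $P_\alpha(\xi,\lambda)=\lambda^2+(\alpha^2+|\xi|^2)^2$ and $p>(n+2)/4$. The derivatives of $P_\alpha$ of order $j$ are $O(P_\alpha^{1-j/4})$. Hence $f_\alpha$ is temperate. For the same reason the covariance is smooth away from $0$, with rapidly decreasing derivatives.

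For $\alpha_1\ne\alpha_2$ we have $|f_{\alpha_2}/f_{\alpha_1}-1|\asymp(1+|\xi|^2)/P_{\alpha_1}$. The integral of its square over $\lambda$ is comparable to $(1+|\xi|^2)^{-1}$. By Theorem~\ref{thm:aniso}(c), the laws on any bounded space-time region are orthogonal exactly when $n\ge2$. The logarithmic borderline therefore occurs in the plane. The same threshold is known for diagonalizable parabolic equations \cite{HR}.

\subsection{Every critical diameter occurs}

\begin{proposition}\label{prop:example}
For each $d\ge1$ and $\lambda\in(0,\infty]$ there are $K_1,K_2\in\mathcal S$ such that $f_1\le f_2\le2f_1$, condition \eqref{eq:SY} fails, and $\ell_*=\lambda$.
\end{proposition}

\begin{proof}
Let $R_j=e^{j^3}$. Put $\varepsilon_j=\pi\lambda j^{-3}$ if $\lambda<\infty$, and $\varepsilon_j=j^{-2}$ otherwise. In both cases $\pi^{-1}\varepsilon_j\log R_j\to\lambda$. Set
\[
s_j=\frac{\varepsilon_j}{2R_j},\qquad A_1=0,\qquad A_{j+1}=A_j+(s_j-s_{j+1})R_j^2,\qquad g_j(r)=e^{-A_j-s_jr^2}.
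\]
Then $A_{j+1}\asymp\varepsilon_jR_j$ and
\begin{equation}\label{eq:ratio}
g_j(r)/g_{j+1}(r)=\exp\bigl(-(s_j-s_{j+1})(r^2-R_j^2)\bigr).
\end{equation}
Define
\[
f_1=\sum_{j\ge1}g_j,\qquad f_2=f_1+\sum_{j\ge1}\sqrt{g_jg_{j+1}} .
\]
Both are integrable sums of Gaussians, so they are spectral densities of members of $\mathcal S$. Clearly $f_1\le f_2\le2f_1$. On $[R_{j-1},R_j]$ we have $-\log f\le A_j+s_jr^2$, and the integral of this bound against $r^{-2}dr$ is $O(\varepsilon_{j-1}+\varepsilon_j)$. So \eqref{eq:log} holds.

Let $I_j=\{r:|r-R_j|\le\log^3R_j\}$. By \eqref{eq:ratio}, $0\le h\le\sum_je^{-c\varepsilon_j|r-R_j|}$. Hence $h^2r^{d-1}$ is integrable outside $\bigcup_jI_j$. On the other hand, $h\ge c$ when $|r-R_j|\le1$ and $j$ is large. So the integral of $h^2r^{d-1}$ over $I_j$ is bounded away from zero, and \eqref{eq:SY} fails.

The function $s(r)$ of Section~5 is the average of the coefficients of $-r^2$ in the exponents of the terms of $f$, weighted by the values of those terms at $r$. By \eqref{eq:ratio}, on $[R_j/4,4R_j]$ we have $s=(1+o(1))s_j$ to the left of $I_j$, and $s=o(s_j)$ to the right of $I_j$. Therefore $m=-2rs'$ has mass $(1+o(1))\varepsilon_j$ on $I_j$, and mass $o(\varepsilon_j)$ on the rest of $[R_j/4,4R_j]$. Lemma~\ref{lem:Lambda}(b) gives, uniformly on $I_j$,
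\[
\Lambda=(1+o(1))\,\pi^{-1}\varepsilon_j\log R_j+o(1)\longrightarrow\lambda .
\]
The integral in \eqref{eq:lstar} is thus finite for $\ell<\lambda$ and infinite for $\ell>\lambda$.
\end{proof}

\end{document}
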